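\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}

\def\ep{{\varepsilon}}
\def\R{\mathbb R}
\newcommand{\fdem}{\hfill $\square$}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theo}{\textbf{Theorem}}[section]
\newtheorem{lem}[theo]{\textbf{Lemma}}
\newtheorem{prop}[theo]{\textbf{Proposition}}
\newtheorem{rem}[theo]{\textbf{Remark}}

\title{Invasion and travelling waves for a sexual population\\ in an environmental gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the infinitesimal model for a sexual population structured by space and by a trait whose optimal value varies linearly in space. The equation has no comparison principle and cannot be linearized at zero. We prove that every population invades the line as soon as one dimensionless number $\ep$, built from the genetic variance and the gradient, lies below a fixed threshold. The threshold is uniform for large birth rates. We determine the speed of invasion up to a relative error $O(\sqrt\ep)$, and we construct travelling waves, including one of minimal speed.
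\end{abstract}

\section{Introduction}\label{s:intro}

We consider the spatially structured infinitesimal model
\begin{equation}\label{edp}
\partial_t n=\partial_{xx}n+\Big(r-\frac12(y-Bx)^2-N\Big)n+\gamma\,(T[n]-n)
\quad\text{ in }(0,\infty)\times\R^2,
\end{equation}
where $N(t,x):=\int_\R n(t,x,y)\,dy$ and
$$
T[n](y):=\frac1N\iint_{\R^2}\Gamma_{A/2}\Big(y-\frac{y_1+y_2}2\Big)n(y_1)n(y_2)\,dy_1dy_2,
\qquad T[0]:=0.
$$
Here $\Gamma_v$ is the centered Gaussian density of variance $v$, and $n$ is the density of individuals with position $x$ and trait $y$. The positive constants $r$, $A$, $B$, $\gamma$ are the maximal growth rate, the genetic variance, the slope of the environment and the birth rate. The operator $T$ is Fisher's description of sexual reproduction \cite{Fis,BEV}. We call $n_0\geq0$ {\it admissible} if it is not almost everywhere zero and
$$
\sup_{x\in\R}\int_\R e^{k|y-Bx|}n_0(x,y)\,dy<\infty\quad\text{ for all }k\geq0.
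$$
Such a datum generates a unique nonnegative mild solution with bounded $N$ (see Section \ref{s:lift}). We ask whether this solution invades the line, and at which speed. We also look for {\it travelling waves}, by which we mean solutions $n(t,x,y)=U(x-ct,y-Bx)$, with admissible datum, whose size $N_U(\xi):=\int_\R U(\xi,z)\,dz$ satisfies
\begin{equation}\label{limits}
\liminf_{\xi\to-\infty}N_U(\xi)>0,\qquad \lim_{\xi\to+\infty}N_U(\xi)=0.
\end{equation}

\medskip

Equation \eqref{edp} was introduced by Mirrahimi and Raoul \cite{MR}. It underlies the system of Kirkpatrick and Barton \cite{KB} (see also \cite{PLB}) for the size $N$ and the mean trait $Z$,
\begin{equation}\label{kb}
\begin{cases}
\partial_tN=\partial_{xx}N+\big(r-\frac A2-\frac12(Z-Bx)^2-N\big)N,\vspace{3pt}\\
\partial_tZ=\partial_{xx}Z+2\,\partial_x(\ln N)\,\partial_xZ-A(Z-Bx),
\end{cases}
\end{equation}
which is a basic model for the evolution of a species' range. Raoul \cite{Rao} proved, on a torus and with a periodic optimal trait, that this system is the limit of the structured model as $\gamma\to\infty$. Simulations in \cite{KB,MR} show invasion for shallow gradients. For steeper ones, migrants from the core of the range prevent adaptation at its edge, and the range stays limited.

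The available results on propagation concern reductions of \eqref{edp}. Scalar simplifications of \eqref{kb} are analyzed in \cite{MR} and \cite{MZ}. Miller \cite{Mil} obtained waves and steady states of \eqref{kb} by perturbing the Fisher-KPP equation. M\'endez-Vera, Raoul, Massol and Loeuille \cite{MRML} proposed approximations of the speed in \eqref{kb} for large and for small adaptation potentials. A related model in which the trait governs dispersal is studied formally in \cite{DL}. To our knowledge, neither invasion nor the existence of a travelling wave had been proved for \eqref{edp}, for any $B>0$.

Much more is known for asexual populations, where the last term of \eqref{edp} is replaced by a diffusion in $y$. Waves are then constructed in \cite{ACR1}, and in \cite{BJS,BC} for related equations, and their speed is read from the linearization at $n=0$. As pointed out in \cite{Rao}, this is no longer possible for sexual populations. Indeed $T$ is homogeneous of degree one, but it is neither linear nor order preserving. However small the population is, adding maladapted individuals to it may reduce its well adapted offspring.

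\medskip

Our results involve a speed and a dimensionless number,
\begin{equation}\label{def-c}
\bar c:=\frac{2A\sqrt r}{\sqrt{A^2+2B^2}},\qquad
\ep:=\sqrt{\frac{A^2+2B^2}{Ar}}=\frac{2\sqrt A}{\bar c}.
\end{equation}

\begin{theo}[Invasion]\label{th:invasion}
For each $\gamma_0>0$ there is $K\geq1$ with the following property. Assume
\begin{equation}\label{hyp}
\gamma\geq\gamma_0\,r,\qquad K\sqrt\ep\leq\frac12,
\end{equation}
and set $\underline c:=(1-K\sqrt\ep)\,\bar c$. Then, for every admissible datum, the solution of \eqref{edp} satisfies
$$
\liminf_{t\to\infty}\ \inf_{|x|\leq\underline c\,t}N(t,x)>0.
$$
\end{theo}

The matching upper bound needs no condition on the parameters.

\begin{prop}[A speed limit]\label{prop:upper}
Let $r,A,B,\gamma>0$. If an admissible datum vanishes for large $|x|$, there is $C>0$ such that
$$
N(t,x)\leq C\exp\Big(-\frac r{\bar c}\,(|x|-\bar c\,t)\Big)\quad\text{ for all }t\geq0,\ x\in\R.
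$$
\end{prop}

The same two speeds control the travelling waves.

\begin{theo}[Travelling waves]\label{th:tw}
The constant $K$ can be chosen so that, under \eqref{hyp}, the set of speeds of travelling waves of \eqref{edp} is closed, contains $[\bar c,\infty)$ and is contained in $[\underline c,\infty)$. In particular there is a wave of minimal speed $c^*$, and
$$
1-K\sqrt\ep\leq \frac{c^*}{\bar c}\leq1.
$$
\end{theo}

\begin{rem}[Range of validity]
Condition \eqref{hyp} asks that $A/r$ and $B/\sqrt{Ar}$ be below fixed constants, and allows $B/A$ to be arbitrarily large. Up to the value of these constants, this is the whole region where invasion is expected for large $\gamma$. Indeed the growth rate in \eqref{kb} is negative when $A>2r$, and in the reduced equation of \cite{MR} it is $B/\sqrt{Ar}$ that decides between invasion and limited range. We do not prove that invasion fails for large $\ep$. Nor do we identify the state behind the front, or show that the wave speeds form an interval.
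\end{rem}

The value $\bar c$ has a simple heuristic meaning. A population moving at speed $c$ sees its optimum move at speed $Bc$, and its mean trait lags by $Bc/A$. The Fisher-KPP relation then reads $c^2=4(r-B^2c^2/2A^2)$, that is $c=\bar c$. This differs from the usual minimization over exponential tails. In \eqref{kb}, a tail $e^{-\lambda x}$ with constant lag travels at speed $(r-A/2)/\lambda+(1-2B^2/A^2)\lambda$, which is not even bounded below when $B>A/\sqrt2$.

The proofs rest on two ingredients. First, we write $n(t,x,\cdot)$ exactly as a mixture of Gaussians, and follow the distribution of their means and variances. Reproduction then averages the means without adding noise, so that its contribution has a sign, whatever the size of $\gamma$. That quadratic selection and $T$ preserve Gaussians is classical, and it is exploited along pedigrees in \cite{CLP} for a model without space. Second, we show that the population cannot remain small along a ray $x=\omega t$ with $|\omega|\leq\underline c$. For this we use an energy with exponential weight, in the spirit of \cite{FM,Ris}, although \eqref{edp} is not a gradient flow. It turns the heuristics above into inequalities between weighted averages.

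\medskip

Section \ref{s:lift} introduces the mixtures, gives {\it a priori} bounds and proves Proposition \ref{prop:upper}. Section \ref{s:ray} contains the energy argument. Theorem \ref{th:invasion} is deduced from it in Section \ref{s:invasion}, and the waves are constructed in Section \ref{s:tw}.

\section{Construction of solutions as mixtures of Gaussians}\label{s:lift}

\subsection{The lifted equation}

Let $\Omega:=\R\times[0,A]$. At position $x$, a point $(z,v)\in\Omega$ stands for the Gaussian of mean $Bx+z$ and variance $v$, with $\Gamma_0$ the Dirac mass. For a measurable family $\nu(x)$ of finite measures on $\Omega$ we set
$$
\Pi\nu(x,\cdot):=\int_\Omega\Gamma_v(\cdot-Bx-z)\,\nu(x,dz\,dv),\qquad
[\varphi](x):=\int_\Omega\varphi\,d\nu(x),
$$
together with $N:=[1]$ and $E_k:=[e^{kz}]$ for $k\in\R$. The functions $\varphi$ are always smooth, and grow at most exponentially in $z$, as do their derivatives. We call $[\varphi]$ a {\it moment}.

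For $\nu\geq0$, reproduction is represented by $\mathcal M0:=0$ and
$$
\int_\Omega\varphi\,d\mathcal M\nu:=\frac1N\iint
\varphi\Big(\frac{z_1+z_2}2,\frac A2+\frac{v_1+v_2}4\Big)\,d\nu(z_1,v_1)\,d\nu(z_2,v_2).
$$
We have $\Pi\mathcal M\nu=T[\Pi\nu]$. Moreover $\mathcal M$ preserves the mass, and does not increase the integral of a convex function of $z$.

To represent selection, take a continuous path $(X_s)_{0\leq s\leq t}$ and $(z_0,v_0)\in\Omega$. Solve
$$
\dot Y_s=-v_s(Y_s-BX_s),\qquad \dot v_s=-v_s^2,\qquad Y_0=BX_0+z_0,
$$
and put $z_s:=Y_s-BX_s$ and $R_t:=\exp\big(-\frac12\int_0^t(z_s^2+v_s)\,ds\big)$. Then
\begin{equation}\label{gauss}
\exp\Big(-\frac12\int_0^t(y-BX_s)^2ds\Big)\,\Gamma_{v_0}(y-Y_0)=R_t\,\Gamma_{v_t}(y-Y_t).
\end{equation}
This is obvious if $v_0=0$, and follows by comparing logarithmic derivatives in $t$ otherwise. Now let $s\mapsto X_{t-s}$ be a Brownian motion with generator $\partial_{xx}$ started at $x$, and define a semigroup by
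$$
\int_\Omega\varphi\,d(\mathcal S_t\nu)(x):=\mathbb E\int_\Omega R_t\,\varphi(z_t,v_t)\,\nu(X_0,dz_0\,dv_0).
$$
By \eqref{gauss} and the Feynman-Kac formula, $\Pi\mathcal S_t=e^{tH}\Pi$, where $H:=\partial_{xx}-\frac12(y-Bx)^2$.

A {\it lifted solution} is a nonnegative solution of
\begin{equation}\label{lift}
\nu(t)=\mathcal S_t\nu_0+\int_0^t\mathcal S_{t-s}
\Big((r-N)\nu+\gamma(\mathcal M\nu-\nu)+\sigma\,\delta_{(0,A)}\Big)(s)\,ds
\end{equation}
for which each $E_k$ is bounded. The source $\sigma=\sigma(t,x)$ is continuous, with $0\leq\sigma\leq r^2$. It will be needed in Section \ref{s:tw} only, and is zero in Sections \ref{s:ray} and \ref{s:invasion}.

\subsection{A priori bounds and compactness}

\begin{lem}[Existence and a priori bounds]\label{lem:bounds}
Let $\nu_0\geq0$ have each $E_k$ bounded. There is a unique lifted solution starting from $\nu_0$. Its moments satisfy, in the sense of distributions,
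\begin{equation}\label{moments}
\begin{aligned}
\partial_t[\varphi]={}&\partial_{xx}[\varphi]+2B\,\partial_x[\varphi_z]
+\Big[B^2\varphi_{zz}-vz\varphi_z-v^2\varphi_v+\Big(r-N-\frac{z^2+v}2\Big)\varphi\Big]\\
&+\gamma\Big(\int_\Omega\varphi\,d\mathcal M\nu-[\varphi]\Big)+\sigma\,\varphi(0,A),
\end{aligned}
\end{equation}
and
\begin{equation}\label{below}
\nu(t)\geq e^{-(\gamma+\sup N)(t-s)}\mathcal S_{t-s}\nu(s)\quad\text{ for }t\geq s.
\end{equation}
There are constants $M_k$, independent of $\nu_0$ and $\sigma$, such that for each $k$ the bounds $N\leq2r$, $E_k\leq M_k$ hold for large $t$. They hold for all $t$ if they hold initially.
\end{lem}

\noindent{\bf Proof.} Equation \eqref{lift} is equivalent to the one obtained by replacing $\mathcal S_t$ by $e^{-\kappa t}\mathcal S_t$ and $r$ by $r+\kappa$. For $\kappa\geq\gamma+\sup N$ the integrand is then nonnegative. The operator $\mathcal S_t$ does not increase the norm $\sup_x\|\nu(x)\|_{TV}$, and $\mathcal M$ is $3$-Lipschitz in total variation on nonnegative measures. Picard iteration thus gives a unique nonnegative solution, which satisfies \eqref{below} and exists as long as $N$ stays bounded.

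Since $Y_t$ lies in the convex hull of $Y_0$ and the points $BX_s$, we have $|z_t|\leq|z_0|+B\sup_s|X_s-x|$. Together with the convexity of $\cosh kz$, this keeps $E_k+E_{-k}$ bounded along the iteration. To get \eqref{moments}, integrate \eqref{lift} against $\chi(x)\varphi(z,v)$ with $\chi\in C_c^\infty$. As Lebesgue measure is reversible, the path may be run forward from $X_0$, and we apply It\^o's formula to $R_t\chi(X_t)\varphi(z_t,v_t)$.

The choice $\varphi=1$ gives $\partial_tN\leq\partial_{xx}N+(r-N)N+r^2$. This yields global existence and the claims on $N$. The choice $\varphi=e^{kz}$ gives
\begin{equation}\label{Ek}
\partial_tE_k-\partial_{xx}E_k-2Bk\,\partial_xE_k\leq
\Big[\Big(r+B^2k^2+A|kz|-\frac{z^2}2\Big)e^{kz}\Big]+\sigma.
\end{equation}
For any $L>0$ it follows that
\begin{equation}\label{EkL}
\partial_tE_k-\partial_{xx}E_k-2Bk\,\partial_xE_k\leq-LE_k+C_{k,L}N+\sigma,
\end{equation}
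where $C_{k,L}:=\sup_z(L+r+B^2k^2+A|kz|-z^2/2)e^{kz}<\infty$. We conclude by the maximum principle, with $M_k:=2rC_{k,1}+r^2+1$. \fdem

\medskip

By \eqref{below}, if $N(s,\cdot)$ is not almost everywhere zero, then $N>0$ at all later times.

When $\sigma=0$, $n:=\Pi\nu$ is a mild solution of \eqref{edp} with values in measures. If $\mathcal Z\subset\R$ is Lebesgue negligible then $T[n](\mathcal Z)=0$, so that
\begin{equation}\label{null}
n(t,\cdot,\mathcal Z)\leq e^{r(t-s)}e^{(t-s)\partial_{xx}}n(s,\cdot,\mathcal Z)\quad\text{ for }t\geq s.
\end{equation}
Given an admissible $n_0$, we take $\nu_0(x):=n_0(x,Bx+z)\,dz\otimes\delta_0(dv)$. By \eqref{null}, $\Pi\nu$ has a density, which is a mild solution of \eqref{edp}. It is the only nonnegative one with bounded $N$, because $T$ is Lipschitz on nonnegative functions of $L^1$. We call $\nu$ the {\it lift} of this solution.

\begin{lem}[Regularity and compactness]\label{lem:compact}
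For $t_0>0$ and $m<\infty$, each moment of a lifted solution is continuous and uniformly locally in $W^{2,1}_m$ on $[t_0,\infty)\times\R$. In particular its $x$-derivative is bounded there.

Let $\nu^j$ be lifted solutions such that $\sup_j\|E^j_k\|_\infty<\infty$ for each $k$, and whose sources converge uniformly. Along a subsequence, their moments converge locally uniformly in $\{t>0\}$ to those of some $\nu$, which is a lifted solution from any positive time on. If in addition $\nu^j(0,x)$ converges narrowly for each $x$, then $\nu$ is the lifted solution starting from the limit.
\end{lem}

\noindent{\bf Proof.} From \eqref{lift} we get $[\varphi](t)=e^{(t-s)\partial_{xx}}[\varphi](s)+O(\sqrt{t-s})$ uniformly as $t-s\to0$, whence the continuity. In \eqref{moments}, $(\partial_t-\partial_{xx})[\varphi]$ is the sum of a bounded function and of the derivative of a bounded function. Hence $\partial_x[\varphi]$ is uniformly locally in $L^m$. The same holds for $\partial_x[\varphi_z]$, and the $W^{2,1}_m$ estimate follows.

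For the sequence $\nu^j$ these estimates are uniform, and the exponential moments give tightness. A diagonal extraction provides the convergence. Since $\mathcal M$ is narrowly continuous and $(R_t,z_t,v_t)$ depends continuously on $(z_0,v_0)$, dominated convergence lets us pass to the limit in \eqref{lift}. \fdem

\medskip

\noindent{\bf Proof of Proposition \ref{prop:upper}.} Define
$$
\Lambda:=\frac{2r}{\bar c},\qquad k_*:=\frac{2B\Lambda}{A^2+2B^2},
\qquad\text{so that}\qquad(\Lambda-Bk_*)^2+\frac{A^2k_*^2}2+r=\bar c\,\Lambda.
$$
Since $A|kz|-z^2/2\leq A^2k^2/2$, inequality \eqref{Ek} gives
\begin{equation}\label{super}
\mathcal PE_{k_*}\leq\sigma,\qquad\text{ while }\qquad
\mathcal Pe^{-\Lambda(x-ct)}=\Lambda(c-\bar c)\,e^{-\Lambda(x-ct)},
\end{equation}
where $\mathcal P:=\partial_t-\partial_{xx}-2Bk_*\partial_x-(r+B^2k_*^2+A^2k_*^2/2)$. Here $\sigma=0$, so $E_{k_*}\leq Ce^{-\Lambda(x-\bar ct)}$. Now $N^2\leq E_{k_*}E_{-k_*}$ and $E_{-k_*}$ is bounded. This proves the estimate for $x\geq0$, and the symmetry $(x,y)\to(-x,-y)$ gives it for $x\leq0$. \fdem

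\section{Non extinction along a ray}\label{s:ray}

For $\rho>0$, the change to the variables
\begin{equation}\label{scaling}
\big(\rho t,\ \sqrt\rho\,x,\ y/\sqrt\rho,\ z/\sqrt\rho,\ v/\rho,\ N/\rho\big)
\end{equation}
preserves the equations. It divides $r,A,B,\gamma$ by $\rho$ and all speeds by $\sqrt\rho$, and leaves $\ep$ unchanged. We may therefore assume from now on that $r=1$, $\gamma\geq\gamma_0$ and $\ep\leq1$. We set
$$
\ell:=\Big(\frac{\gamma+6}A\Big)^2.
$$
The letter $C$, and the constants implied by $O(\cdot)$, depend on $\gamma_0$ only.

\begin{prop}[The population is not small along slow rays]\label{prop:ray}
There is $C_0$, depending only on $\gamma_0$, such that the following holds. Let $\bar c/2\leq c\leq\bar c$ and $|\omega|\leq c$. If a lifted solution with $N>0$ satisfies, for all large $t$,
\begin{equation}\label{strip}
N(t,x)\leq1/\ell\quad\text{ whenever }|x-\omega t|\leq\ell,
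\end{equation}
then $1-c^2/\bar c^{\,2}\leq C_0\sqrt\ep$.
\end{prop}

The proof fills the rest of this section. After a translation along the ray, the solution is defined for $t\geq-1$, and satisfies there $0<N\leq2$ and \eqref{strip}.

\subsection{Choice of a weight}

Define
$$
P(t):=\int_\R e^{-c|x-\omega t|}N^2dx,\qquad
\lambda_0:=\sup\Big\{\lambda\in\R:\ \int_0^\infty e^{2\lambda t}P(t)\,dt<\infty\Big\}.
$$

\begin{lem}[A bound for the decay rate]\label{lem:rate}
We have $0\leq\lambda_0\leq\gamma+5$.
\end{lem}

\noindent{\bf Proof.} As $P$ is bounded, $\lambda_0\geq0$. The function
$$
\phi(x,y):=\exp\Big(-\frac{c|y|}B-\frac{(y-Bx)^2}{2\sqrt2B}\Big)
$$
satisfies $H\phi=-\frac B{\sqrt2}\phi$, and is smaller than a multiple of $e^{-c|x|}$. We apply $\Pi$ to \eqref{below} and integrate against $\phi$. Since $B\leq1$, we find $\int e^{-c|x|}N(t,x)\,dx\geq\delta e^{-(\gamma+3)t}$ for some $\delta>0$. By the Cauchy-Schwarz inequality, $P(t)\geq\frac c2\delta^2e^{-c^2t-2(\gamma+3)t}$. We conclude because $c\leq2$. \fdem

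\medskip

For the remainder of this section we apply \eqref{scaling} once more, with $\rho=1+\lambda_0\in[1,\gamma+6]$, and keep the same letters. This divides $\lambda_0$ by $\rho$. The ratio $c/\bar c$ is unchanged, $N\leq2$, and \eqref{strip} still holds with the same number $\ell$. By \eqref{def-c}, the new parameters satisfy
\begin{equation}\label{param}
\begin{gathered}
r+\lambda_0=1,\qquad \gamma\geq\frac{\gamma_0}{\gamma_0+6},\qquad \frac1\ell\leq A^2,\\
A\leq\ep^2,\qquad B\leq\ep\sqrt A,\qquad \frac{\sqrt A}\ep\leq c\leq2,\qquad Bc\leq2A.
\end{gathered}
\end{equation}

Fix a smooth $G:\R\to[-1,1]$, equal to $1$ on $(-\infty,-1]$ and to $-1$ on $[1,\infty)$. For $\tau\geq1$ let
$$
\lambda(t):=\lambda_0+\frac{G(t-\tau)}\ell,\qquad
\psi(t,x):=c\int_0^{x-\omega t}G\Big(\frac\xi\ell\Big)d\xi+2\int_0^t\lambda(s)\,ds,
$$
and
$$
g:=\psi_x,\qquad D:=\partial_t+g\,\partial_x,\qquad u:=e^{\psi/2}N,\qquad I:=\int_0^\infty\!\!\int_\R u^2\,dx\,dt.
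$$
The first and second derivatives of $g$, as well as $\lambda'$, are $O(A^2)$. By the definition of $\lambda_0$, the number $I$ is finite and tends to infinity with $\tau$. We use the average
$$
\av h:=\frac1I\int_0^\infty\!\!\int_\R h\,u^2\,dx\,dt.
$$
The integrations by parts below produce finitely many integrals over $\{t=0\}$. They are finite and independent of $\tau$. We fix $\tau$ so large that each of them is at most $A^2I$ in absolute value.

We write $\overline\varphi:=[\varphi]/N$, and $\Var$, $\Cov$ refer to the probability measure $\nu/N$. Let
$$
w:=\overline z,\quad a:=\overline{z^2},\quad b:=\overline v,\quad
\theta:=a-w^2,\quad V:=\Var(z^2),\quad p:=\frac{u_x}u,\quad f:=\frac{Du}u.
$$
Equation \eqref{moments} with $\varphi=1$ becomes $Du=u_{xx}+\big(q-N-\frac{a+b}2\big)u$, that is
\begin{equation}\label{E}
f=p_x+p^2+q-N-\frac{a+b}2,\qquad q:=r+\lambda+\frac{g^2}4-\frac{\omega g}2-\frac{g_x}2.
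\end{equation}
We have
\begin{equation}\label{q}
1-\frac{c^2}4-CA^2\leq q\leq C,\qquad |q_t|+|q_x|\leq CA^2.
\end{equation}
Assumption \eqref{strip} will enter only through the two inequalities
\begin{equation}\label{use}
N\,D\psi\geq-CA^2,\qquad c^2N\leq g^2N+c^2A^2.
\end{equation}
To check them, note that $D\psi=g(g-\omega)+2\lambda$ is bounded. Where $|x-\omega t|\leq\ell$ we have $N\leq A^2$. Elsewhere $|g|=c\geq|\omega|$, so that $D\psi\geq2\lambda\geq-2A^2$.

\begin{lem}[Rough bounds]\label{lem:rough}
We have
$$
\av{\big(\overline{\cosh z}\big)^2+f^2+p_x^2+p^4}\leq C,\qquad 3\av{p^2p_x}=-2\av{p^4}.
$$
In particular $\av{p^4}\leq\frac94\av{p_x^2}$.
\end{lem}

\noindent{\bf Proof.} Multiply \eqref{EkL}, for $k=\pm1$, by $2e^\psi E_k$ and integrate in $x$. As $\psi_t$, $g$, $r$, $A$, $B$ are bounded by absolute constants, an absolute choice of $L$ gives
$$
\frac d{dt}\int e^\psi E_k^2\,dx+\int e^\psi E_k^2\,dx\leq C\int u^2dx.
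$$
Integration in time bounds the first term, and hence $\av{a^2}$. Multiplying the equation for $u$ by $u$ gives $\av{p^2}\leq C$. Therefore $\iint(u_t-u_{xx})^2\leq CI$, and the $L^2$ estimate for the heat equation gives $\iint(u_t^2+u_{xx}^2)\leq CI$.

For almost every $t$ we thus have $0<u(t,\cdot)\in H^2(\R)$. For $\delta>0$, an integration by parts shows that
$$
\int\frac{u_x^4}{(u+\delta)^2}\,dx=3\int\frac{u_x^2\,u_{xx}}{u+\delta}\,dx,
$$
so the left side is at most $9\int u_{xx}^2$. We let $\delta\to0$ and use $u_{xx}/u=p_x+p^2$. \fdem

\medskip

By Jensen's inequality, any fixed polynomial in $|w|$, $a$ and $\overline{z^4}$ thus has average at most $C$. We use this freely, together with the rules
\begin{equation}\label{ipp}
\av{h_x}=-2\av{ph},\qquad \av{Dh}=-2\av{fh}+O(A^2).
\end{equation}
They hold when $\av{|h|}\leq C$ and the averages involved converge absolutely.

\subsection{Estimates on the traits}

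Let $\mathcal L:=\partial_t-\partial_{xx}-2\frac{N_x}N\partial_x$. Since $N_x/N=p-g/2$, we also have $\mathcal L=D-\partial_{xx}-2p\,\partial_x$. From \eqref{moments} we get, almost everywhere,
\begin{align}
\mathcal Lw&=B(2p-g)-\overline{vz}-\tfrac12\Cov(z,z^2+v),\label{Lw}\\
\mathcal La&=4Bw_x+2B(2p-g)w+2B^2-2\,\overline{vz^2}-\tfrac12\Cov(z^2,z^2+v)-\tfrac\gamma2\theta,\label{La}\\
\mathcal Lb&=-\overline{v^2}-\tfrac12\Cov(v,z^2+v)+\tfrac\gamma2(A-b).\label{Lb}
\end{align}
Since $\Var v\leq\overline{(A-v)^2}\leq A(A-b)\leq A^2$, the covariances satisfy
\begin{equation}\label{cov}
\tfrac12(V-A^2)\leq\Cov(z^2,z^2+v)\leq2V+A^2,\qquad|\Cov(z,z^2+v)|\leq\theta+V+A^2.
\end{equation}

Let $h$ be one of the functions $a$, $A-b$ and $\sqrt{1+a}-\sqrt{1+w^2}$. Then
\begin{equation}\label{Lh}
\av{\mathcal Lh}=-2\av{fh}+O(A^2),
\end{equation}
provided that the negative part of $\mathcal Lh$ has finite average. To see this, integrate the identity
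$$
u^2\mathcal Lh=D(u^2h)-2fh\,u^2-(u^2h_x)_x
$$
over large rectangles. The lateral boundary terms vanish in the limit, because $N^2h$ and $N^2h_x$ are bounded by Lemma \ref{lem:compact}. The term at the final time vanishes along a sequence, because $u^2h$ is integrable.

The quantity dissipated by the energy is
$$
\Delta:=\av{f^2+V+\gamma\theta}<\infty.
$$
It does not contain $w_x$. It nevertheless controls $w_x$, because migration turns a gradient of the mean into variance.

\begin{lem}[The gradient of the lag]\label{lem:grad}
We have $\av{|w_x|(1+|w|)(1+|p|)}\leq C\sqrt{\Delta+A}$.
\end{lem}

\noindent{\bf Proof.} Let $h:=\sqrt{1+a}-\sqrt{1+w^2}$, so that $0\leq h\leq\sqrt\theta$, and let $J:=w_x^2(1+w^2)^{-3/2}$. By concavity of the square root,
$$
\mathcal Lh\geq\frac{\mathcal La}{2\sqrt{1+a}}-\frac{w\,\mathcal Lw}{\sqrt{1+w^2}}+J.
$$
We insert \eqref{Lw} and \eqref{La}. The term containing $w_x$ satisfies
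$$
\frac{2B|w_x|}{\sqrt{1+a}}\leq\frac J2+2B^2\sqrt{1+w^2}.
$$
The two terms containing $2p-g$ nearly cancel, since
$$
\left|B(2p-g)w\Big(\frac1{\sqrt{1+a}}-\frac1{\sqrt{1+w^2}}\Big)\right|\leq B|2p-g|\,h\leq\theta+B^2(2p-g)^2.
$$
The terms containing $\overline{vz^2}$ and $\overline{vz}$ are each at most $A\sqrt a$ in absolute value. Using \eqref{cov} and \eqref{param}, we arrive at
$$
\mathcal Lh\geq\frac J2-C(V+\gamma\theta)-CA(1+a+p^2).
$$
As $2|fh|\leq f^2+\theta$, it follows from \eqref{Lh} that $\av J\leq C(\Delta+A)$. We conclude by the Cauchy-Schwarz inequality, since $\av{(1+w^2)^{5/2}(1+p^2)}\leq C$. \fdem

\begin{lem}[Energy estimate and size of the lag]\label{lem:lag}
We have
$$
\Delta\leq CA\qquad\text{ and }\qquad\av a\leq\frac{B^2c^2}{A^2}+C\ep.
$$
\end{lem}

\noindent{\bf Proof.} \emph{Step 1: The energy inequality.} We multiply \eqref{E} by $2f$ and average. First,
$$
\av{2f(p_x+p^2)}=\frac2I\iint u_{xx}\,Du=\frac1I\int u_x^2(0,x)\,dx-\av{g_xp^2}=O(A^2).
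$$
Next, $\av{2fq}=O(A^2)$ by \eqref{ipp} and \eqref{q}. Since $DN=N(f-\frac12D\psi)$, we obtain from \eqref{ipp} and \eqref{use}
$$
3\av{fN}=\tfrac12\av{N\,D\psi}+O(A^2)\geq-CA^2.
$$
Last, $|fb|\leq f^2+A^2$, and \eqref{Lh} applies to $h=a$ thanks to Lemma \ref{lem:grad}. Altogether,
$$
\av{f^2}\leq\tfrac12\av{\mathcal La}+CA^2.
$$
We insert \eqref{La}, and use \eqref{cov} and $2\av{pw}=-\av{w_x}$. This gives
\begin{equation}\label{energy}
\frac\Delta8+\av{\overline{vz^2}}\leq B\av{w_x}+Bc\av a^{1/2}+B^2+CA^2.
\end{equation}
By Lemma \ref{lem:grad} and \eqref{param}, the right side is at most $C\sqrt A\sqrt{\Delta+A}$. Hence $\Delta\leq CA$. Now $B\av{|w_x|}\leq CB\sqrt A\leq C\ep A$, and \eqref{energy} becomes
\begin{equation}\label{energy2}
\av{\overline{vz^2}}\leq Bc\av a^{1/2}+C\ep A.
\end{equation}

\noindent\emph{Step 2: The variances are close to $A$.} Put $\beta:=A-b$, and recall that $\beta^2$ and $\Var v$ are at most $A\beta$. By \eqref{Lb} and \eqref{Lh},
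$$
\frac\gamma2\av\beta\leq\av{\Big(2|f|+\frac12\sqrt V\Big)\sqrt{A\beta}}+CA^2\leq CA\av\beta^{1/2}+CA^2.
$$
Thus $\av\beta\leq CA^2$, and
$$
A\av a-\av{\overline{vz^2}}=\av{\overline{(A-v)z^2}}\leq\av{A\beta}^{1/2}\av{\overline{z^4}}^{1/2}\leq CA^{3/2}\leq C\ep A.
$$
With \eqref{energy2} we get $\av a\leq\frac{Bc}A\av a^{1/2}+C\ep\leq\frac{B^2c^2}{2A^2}+\frac12\av a+C\ep$, as claimed. \fdem

\subsection{Estimates on the population size}

\begin{lem}[Competition and gradients are negligible]\label{lem:size}
We have $\av N\leq C\ep$ and $\av{p^2}\leq C\sqrt\ep$.
\end{lem}

\noindent{\bf Proof.} We rewrite \eqref{E} as
\begin{equation}\label{E2}
p_x+p^2+q-N-\frac{w^2}2=F,\qquad F:=f+\frac{\theta+b}2.
\end{equation}
We have $\av{\theta|p|}\leq\av\theta^{1/2}\av{\theta p^2}^{1/2}$ and $\av{\theta^2}\leq\av\theta^{1/2}\av{\theta^3}^{1/2}$. The three previous lemmas therefore give
\begin{equation}\label{small}
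\av{|Fp|}+\av{F^2}+\av{|ww_x|(1+|p|)}\leq C\sqrt A.
\end{equation}

Multiply \eqref{E2} by $gp$ and average. By \eqref{ipp}, both $\av{gp(p_x+p^2)}=-\frac12\av{g_xp^2}$ and $\av{gpq}=-\frac12\av{(gq)_x}$ are $O(A^2)$. Using \eqref{ipp} again, with $N_x=N(p-g/2)$, we find
$$
\av{gpN}=\tfrac16\av{g^2N}+O(A^2),\qquad\av{gpw^2}=-\av{gww_x}+O(A^2).
$$
Since $|g|\leq c$ and $\sqrt A\leq c$, it follows that
$$
\tfrac16\av{g^2N}=\tfrac12\av{gww_x}-\av{gpF}+O(A^2)\leq Cc\sqrt A.
$$
By \eqref{use} and \eqref{param}, $\av N\leq C\sqrt A/c+A^2\leq C\ep$. We also record that $\av{gpN}\leq C\sqrt A$.

Now multiply \eqref{E2} by $p_x+2p^2=u^{-2}(u^2p)_x$ and average. Lemma \ref{lem:rough} shows that $\av{(p_x+p^2)(p_x+2p^2)}=\av{p_x^2}$. Integrating by parts the other terms on the left, we get
$$
\av{p_x^2}+\av{Np^2}=\av{q_xp}+\tfrac12\av{gpN}-\av{ww_xp}+\av{F(p_x+2p^2)}.
$$
By \eqref{small} and Lemma \ref{lem:rough}, the right side is at most $C\sqrt A+4\av{F^2}^{1/2}\av{p_x^2}^{1/2}$. Hence $\av{p_x^2}\leq C\sqrt A\leq C\ep$, and $\av{p^2}\leq\av{p^4}^{1/2}\leq C\sqrt\ep$. \fdem

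\medskip

\noindent{\bf Proof of Proposition \ref{prop:ray}.} We average \eqref{E}. By \eqref{ipp}, $\av f=O(A^2)$ and $\av{p_x+p^2}=-\av{p^2}$. From \eqref{q} and Lemmas \ref{lem:lag} and \ref{lem:size} we deduce
$$
1-\frac{c^2}4\leq\av{p^2+N+\frac{a+b}2}+CA^2\leq\frac{B^2c^2}{2A^2}+C\sqrt\ep.
$$
It remains to observe that $\frac{c^2}4+\frac{B^2c^2}{2A^2}=r\,c^2/\bar c^{\,2}$, and that $r\leq1$ by \eqref{param}. \fdem

\section{Invasion}\label{s:invasion}

We return to the normalization $r=1$, take $K>\max(1,C_0)$ and assume \eqref{hyp}. Then $\underline c\geq\bar c/2$ and $1-\underline c^2/\bar c^{\,2}\geq K\sqrt\ep>C_0\sqrt\ep$. Proposition \ref{prop:ray}, with $c=\underline c$, shows that
\begin{equation}\label{never}
\text{no lifted solution with $N>0$ satisfies \eqref{strip} for all large $t$, if $|\omega|\leq\underline c$.}
\end{equation}
We upgrade this to a uniform lower bound by a compactness argument from persistence theory, which was used for spreading problems in \cite{DGM}.

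\medskip

\noindent{\bf Proof of Theorem \ref{th:invasion}.} Let $\nu$ be the lift of the solution, and set
$$
m_\omega(t):=\max_{|x-\omega t|\leq\ell}N(t,x),\qquad
\eta:=\min\Big(\frac1\ell,\ \min_{|\omega|\leq\underline c}m_\omega(1)\Big)>0.
$$
Suppose that $N(t_j,\omega_jt_j)\to0$, with $t_j\to\infty$, $|\omega_j|\leq\underline c$ and $\omega_j\to\omega$. Let $s_j$ be the last time in $[1,t_j-1]$ at which $m_{\omega_j}\geq\eta$. By Lemma \ref{lem:compact}, a subsequence of $\nu(s_j+t,\omega_js_j+x)$ converges to a lifted solution. Its size $N^\infty$ satisfies $\max_{|x|\leq\ell}N^\infty(0,x)\geq\eta$, so $N^\infty>0$ for $t>0$.

If a subsequence of $t_j-s_j$ has a finite limit $t_*\geq1$, then $N^\infty(t_*,\omega t_*)=0$, which is impossible. Thus $t_j-s_j\to\infty$. By the choice of $s_j$, the function $N^\infty$ then satisfies \eqref{strip} for all $t>0$. This contradicts \eqref{never}. \fdem

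\section{Construction of travelling waves}\label{s:tw}

We keep the assumptions of Section \ref{s:invasion}. As for other nonlocal equations without comparison principle \cite{BNPR,ACR1,ACR2}, we solve an approximate problem by a topological argument, normalize, and make sure that the limit is non trivial. Here the approximation consists in a small immigration of well adapted individuals.

\subsection{Waves with a source}

Fix $c>\bar c$. For $0<\alpha\leq\min(1,\Lambda(c-\bar c))$, we consider \eqref{lift} with
$$
\sigma(t,x):=\alpha\min\big(1,e^{-\Lambda(x-ct)}\big).
$$

\begin{lem}[A wave with a source]\label{lem:source}
There is a lifted solution of the form $\nu(t,x)=\nu_\alpha(x-ct)$. Its size $N_\alpha$ tends to $0$ at $+\infty$.
\end{lem}

\noindent{\bf Proof.} We obtain a steady state from periodic orbits, as in \cite{GPV,EMR}. Consider the vector space of narrowly continuous maps from $\R$ to finite signed measures on $\Omega$. We equip it with the seminorms $\sup_{|x|\leq R}|\int\varphi\,d\nu(x)|$, for $R>0$ and $\varphi\in C_b(\Omega)$. Let $\mathcal C$ be the set of its nonnegative elements such that
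$$
N\leq2,\qquad E_k\leq M_k\ \text{ for all }k,\qquad E_{k_*}(x)\leq e^{-\Lambda x}.
$$
This set is nonempty, closed and convex, and it is metrizable by tightness.

Let $\Phi_t\nu_0:=\nu(t,\cdot+ct)$, where $\nu$ is the lifted solution starting from $\nu_0$. By Lemma \ref{lem:bounds} and \eqref{super}, this is a semigroup of maps from $\mathcal C$ to itself. By Lemma \ref{lem:compact}, $\Phi_t$ is continuous with relatively compact range for $t>0$. The Schauder-Tychonoff theorem gives a fixed point of $\Phi_{2^{-j}}$ for every $j\geq0$. These points belong to $\Phi_1(\mathcal C)$, so a subsequence converges to some $\nu_\alpha\in\mathcal C$. This limit is fixed by $\Phi_t$ for all dyadic $t$, hence for all $t>0$. Finally $N_\alpha^2\leq E_{k_*}E_{-k_*}\leq M_{-k_*}e^{-\Lambda x}$. \fdem

\begin{lem}[Non triviality]\label{lem:nontrivial}
If $K$ is large enough, depending only on $\gamma_0$, then $\sup N_\alpha>A\geq1/\ell$.
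\end{lem}

\noindent{\bf Proof.} Suppose that $N_\alpha\leq A$ on $\R$. We use \eqref{moments} with
$$
\varphi:=h+\frac8\gamma(A-v),\qquad h:=z^2-2.
$$
Then $\varphi(0,A)=-2$, and the reproduction term is at most $-4[A-v]$. In the moving frame we obtain
$$
-\big([\varphi]'+c[\varphi]+4B[z]\big)'\leq[\Theta]-2\sigma,
$$
where
$$
\Theta:=2B^2-2v(h+2)+\frac8\gamma v^2-\Big(\frac{h+v}2+N_\alpha\Big)\varphi-4(A-v).
$$
Since $v$ and $N_\alpha$ lie in $[0,A]$, we have
$$
\Theta\leq2B^2-4A-\frac{h^2}2+CA|h|+CA^2\leq(C\ep^2-4)A,
$$
which is negative if $K$ is large. The function $[\varphi]'+c[\varphi]+4B[z]$ thus has derivative at least $2\alpha$ on $(-\infty,0)$. This is absurd, as it is bounded by Lemma \ref{lem:compact}. \fdem

\subsection{Passage to the limit and behavior at $\pm\infty$}

\begin{lem}[Limits of waves]\label{lem:limit}
Let $c_j\to c>0$, and let $\nu^j$ be lifted solutions whose sources tend to $0$ uniformly. Assume that $\Pi\nu^j(t,x,\cdot)=U_j(x-c_jt,\cdot-Bx)$ for some measures $U_j(\xi,\cdot)$, whose masses $N_j(\xi)$ satisfy $\sup N_j>1/\ell$ and $N_j(+\infty)=0$. Then \eqref{edp} has a travelling wave of speed $c$.
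\end{lem}

\noindent{\bf Proof.} \emph{Step 1: Normalization.} Let $\xi_j$ be the largest point where $N_j=1/\ell$. By Lemma \ref{lem:bounds}, we can choose $t_j\geq1$ so that $E_k^j\leq M_k$ for $t\geq t_j-1$ and all integers $|k|\leq j$. Lemma \ref{lem:compact} then applies to $\nu^j(t_j+t,\xi_j+c_jt_j+x)$. The limit $\nu$ is a lifted solution without source, defined for $t>-1$. Its projection $n=\Pi\nu$ has the form $U(x-ct,\cdot-Bx)$, with
$$
N_U(0)=1/\ell,\qquad N_U\leq1/\ell\ \text{ on }[0,\infty).
$$

\noindent\emph{Step 2: The profile has a density.} Let $\mathcal Z\subset\R$ be negligible. Since $B>0$, Fubini's theorem gives $\int_\R U(\xi,\mathcal Z-Bx)\,dx=0$ for every $\xi$. Since $c\neq0$, it follows that $n(t,x,\mathcal Z)=0$ for almost every $(t,x)$, and then for every $(t,x)$ by \eqref{null}. Hence $n$ has a density, and is the solution of \eqref{edp} generated by an admissible datum.

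\medskip

\noindent\emph{Step 3: The conditions at infinity.} We have $N(t,0)=N_U(-ct)$, so Theorem \ref{th:invasion} gives the first part of \eqref{limits}. Suppose that $N_U$ stays away from $0$ along a sequence $\zeta_i\to+\infty$. Then a subsequence of $\nu(t,x+\zeta_i)$ converges to a lifted solution with $0<N\leq1/\ell$ for all $t>0$ and $x\in\R$. This contradicts \eqref{never}, and proves the second part. \fdem

\medskip

\noindent{\bf Proof of Theorem \ref{th:tw}.} A wave of speed $c<\underline c$ would satisfy $N(t,\underline c\,t)=N_U((\underline c-c)t)\to0$, which Theorem \ref{th:invasion} forbids. For $c>\bar c$, Lemmas \ref{lem:source} and \ref{lem:nontrivial} allow us to apply Lemma \ref{lem:limit} along a sequence $\alpha\to0$, and we obtain a wave of speed $c$.

Last, take waves with speeds $c_j\to c$, so that $c\geq\underline c>0$. By \eqref{never}, the size of each of them exceeds $1/\ell$ somewhere. Lemma \ref{lem:limit}, applied to their lifts, gives a wave of speed $c$. The set of speeds is therefore closed. In particular it contains $\bar c$ and has a least element. \fdem

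\end{document}
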